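\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{df}[thrm]{Definition}
\newtheorem{note}[thrm]{Note}
\newcommand{\M}{\ensuremath{\mathcal{M}}}

\title{Every set of formulas is equivalent to an independent set if and only if Choice holds and the logic has finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reznikoff's theorem that first-order theories have independent axiomatizations is equivalent, over ZF, to the Axiom of Choice. This is so whether consequence is defined by derivations or, with the vocabulary kept fixed, by models. More generally, for a calculus with the deduction theorem, such as any intermediate propositional or predicate logic, Reznikoff's theorem holds exactly when the Axiom of Choice is true and the calculus has finite depth.
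\end{abstract}

Our set theory is ZF, and the Axiom of Choice (AC) is used only where we say so. Formulas have no free variables. A vocabulary is any set of non-logical symbols, well-orderable or not. It may contain \emph{letters}, i.e.\ relation symbols of arity $0$. We write $S(\phi)$ for the finite set of non-logical symbols of $\phi$.

\begin{df}
Let $\vdash$ be a consequence relation. Write $\Gamma\vdash T$ if $\Gamma\vdash\phi$ for all $\phi\in T$. Sets $T,T'$ are \emph{equivalent} if $T\vdash T'$ and $T'\vdash T$. A set $T$ is \emph{independent} if no $\phi\in T$ satisfies $T\setminus\{\phi\}\vdash\phi$.
\end{df}

\begin{thrm}\label{Rez}(Reznikoff \cite{R65}; Tarski for countable sets)
Assume AC. In classical first-order logic, each set of formulas has an equivalent independent set.
\end{thrm}

There are two hypotheses here, Choice and classical logic. We determine how much of each is needed (Theorems \ref{Main} and \ref{Semantic}).

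All of Choice is needed. This sets Theorem \ref{Rez} apart from completeness and compactness, which require only the Prime Ideal Theorem \cite[\S2.3]{Jech}. It belongs instead with the existence of bases in vector spaces \cite{Blass84}, the Nielsen--Schreier theorem \cite{Niemiro} and Lindenbaum's lemma for arbitrary finitary consequence relations \cite{Dzik}. We know of no earlier work on its strength in ZF.

Classical logic, on the other hand, can be replaced by any logic of finite depth, and by no other logic of the kind defined below. This requires a new proof, because Reznikoff's rests on Craig interpolation. By a theorem of Maksimova only seven intermediate propositional logics have interpolation, whereas continuum many have finite depth (see \cite{CZ97}). Earlier work on independent axiomatization includes \cite{R68} for countable sets in intuitionistic logic, \cite{Caicedo,HS} for infinitary logic, and the survey \cite{Woj}.

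\begin{df}\label{Calculus}
A \emph{calculus} consists of a class of formulas and a finitary consequence relation $\vdash$ on it. Formulas are finite strings of non-logical symbols and of signs from a fixed countable alphabet. They include a formula $\top$ with $S(\top)=\emptyset$, and letters indexed by arbitrary sets. They are closed under substitution of formulas for letters, and under two connectives $\wedge,\to$, primitive or defined, which introduce no non-logical symbols. We require:
\begin{itemize}
\item[(C1)] $\vdash\top$; the sets $\{\phi\wedge\psi\}$ and $\{\phi,\psi\}$ are equivalent; and $\Gamma\cup\{\phi\}\vdash\psi$ iff $\Gamma\vdash\phi\to\psi$.
\item[(C2)] Simultaneous substitution for letters preserves $\vdash$, and $\nvdash p$ for every letter $p$.
\item[(C3)] For every $\psi$ and $Q\subseteq S(\psi)$ there is a formula $\psi^Q$, with $S(\psi^Q)\subseteq S(\psi)\setminus Q$, such that whenever $S(\chi)\cap Q=\emptyset$,
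\[\chi\vdash\psi\ \text{ implies }\ \chi\vdash\psi^Q,\qquad\text{and}\qquad \psi\vdash\chi\ \text{ implies }\ \psi^Q\vdash\chi.\]
\end{itemize}
\end{df}

Condition (C3) only asks for a substitution instance. In a propositional logic, put $\top$ for the letters of $Q$. In a predicate logic, put $\top$ for the atomic subformulas whose relation symbol is in $Q$, put one new variable $y$ for the maximal terms that begin with a symbol of $Q$, and prefix $\forall y$. Hence classical logic, intuitionistic logic and all propositional or predicate logics between them are calculi. So is the global consequence relation of any consistent normal modal logic containing K4, with $\phi\to\psi$ standing for $\neg(\phi\wedge\Box\phi)\vee\psi$.

\begin{df}
Let $\pi_0=p_0$ and $\pi_{n+1}=((p_{n+1}\to\pi_n)\to p_{n+1})\to p_{n+1}$. A calculus has \emph{finite depth} if $\vdash\pi_n$ for some $n$.
\end{df}

The formula $\pi_1$ is Peirce's law, so classical logic has finite depth. For intermediate propositional logics the notion is the usual one of belonging to a finite slice \cite{Hosoi}.

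Fix a calculus and consider the statement
\[(\mathrm R)\qquad\text{Each set of formulas has an equivalent independent set.}\]
The independent set is allowed to contain new symbols. We first derive AC from (R). The idea of playing a product $X\times Z$ against its two factors, one of them a large ordinal, goes back to Tarski \cite{Tarski}.

\begin{lem}\label{Dichotomy}
Assume (R). Let $X$ be a set and $Z$ a non-empty linear order. Then at least one of the following holds:
\begin{itemize}
\item[(a)] $X$ is the union of a family of finite sets indexed by $Z\times Z$;
\item[(b)] some function from a subset of $X\times\omega$ into $Z$ has cofinal range.
\end{itemize}
\begin{proof}
Take distinct letters $p_z$, $z\in Z$, and $r_x$, $x\in X$. Let
\[T=\{p_w\to p_z\mid z<w\}\cup\{r_x\to p_z\mid x\in X,\ z\in Z\},\]
and let $T'$ be independent and equivalent to $T$. For $\psi\in T$ put
\[N(\psi)=\{\phi\in T'\mid T'\setminus\{\phi\}\nvdash\psi\}.\]
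This set is finite, since it is contained in any finite subset of $T'$ that derives $\psi$. Every $\phi\in T'$ lies in some $N(\psi)$, since otherwise $T'\setminus\{\phi\}\vdash T\vdash\phi$. Define
\[A=\bigcup_{z<w}N(p_w\to p_z),\qquad K(x,z)=N(r_x\to p_z)\setminus A.\]
Then $T'\setminus A$ is the union of the sets $K(x,z)$.

If $z<w$, then $K(x,z)\subseteq K(x,w)$. Indeed, if $\phi\in T'$ is neither in $A$ nor in $K(x,w)$, then $T'\setminus\{\phi\}$ derives $p_w\to p_z$ and $r_x\to p_w$, and hence $r_x\to p_z$. So for given $x$ and $n$ there is at most one $n$-element set of the form $K(x,z)$. When it exists and some letter $p_u$ occurs in it, let $f(x,n)$ be the largest such $u$.

Suppose that (a) and (b) both fail. Since (a) fails, there is an $x$ such that $r_x$ does not occur in $A$. Since (b) fails, there is a $w$ above all values of $f$. Thus every $p_z$ occurring in $T'\setminus A$ has $z<w$.

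Fix one more letter $q$. Given an assignment $v$ of $0$'s and $1$'s to the letters $p_z$ and $r_y$, let $\phi^v$ result from $\phi$ by putting $\top$ for the letters of value $1$ and $q$ for those of value $0$. Say that $v$ \emph{satisfies} $\phi$ if $\vdash\phi^v$. By (C2), the formulas that $v$ satisfies are closed under $\vdash$. An implication between two of these letters is satisfied according to the usual truth table.

Let $v$ give the value $1$ exactly to $r_x$ and to the $p_z$ with $z<w$. If we change the value of $r_x$ to $0$, we get an assignment that satisfies $T$, hence $T'$. Therefore $v$ satisfies $A$. If instead we give all the $p_z$ the value $1$, we again get an assignment that satisfies $T$. Therefore $v$ satisfies $T'\setminus A$. It follows that $v$ satisfies $T$. But $v$ does not satisfy $r_x\to p_w$.
\end{proof}
\end{lem}

We apply the lemma twice, first with an ordinal for $X$ and then with an ordinal for $Z$. Recall that for every set $W$ there is an aleph onto which no subset of $W$ can be mapped, by Hartogs' theorem for $\mathcal P(W)$. We also need the following result.

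\begin{thrm}\label{Rubin}(H. Rubin, see \cite[Theorem 9.1]{Jech})
If the power set of every ordinal is well-orderable, then AC holds.
\end{thrm}

\begin{lem}\label{Choice}
(R) implies AC.
\begin{proof}
We begin by showing that $\theta^+$ is regular for every aleph $\theta$. Let $Z$ be the set of well-orderings of $\theta$. Order $Z$ by order type, breaking ties by the lexicographic order of $\mathcal P(\theta\times\theta)$. Let $X$ be an ordinal onto which no subset of $Z\times Z\times\omega$ can be mapped. Finite sets of ordinals have canonical enumerations, so alternative (a) of Lemma \ref{Dichotomy} fails. By (b), $Z$ has a well-orderable cofinal subset. Fix a well-ordering of this subset. For each $\delta<\theta^+$, its first member of order type at least $\delta$ yields an injection of $\delta$ into $\theta$. If $\theta^+$ were singular, these injections would combine to an injection of $\theta^+$ into $\theta\times\theta$, which is impossible.

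Now let $X$ be any set. Take an aleph $\theta$ onto which no subset of $X\times\omega$ can be mapped, and let $Z=\theta^+$. By regularity, every cofinal subset of $Z$ maps onto $\theta$. So (b) fails, and by (a), $X$ is a well-ordered union of finite sets. If $X$ is the power set of an ordinal, then it is also linearly ordered, and therefore well-orderable. Theorem \ref{Rubin} applies.
\end{proof}
\end{lem}

We turn to the role of depth. In the next three lemmas AC is assumed.

\begin{df}
Fix a vocabulary $L$ and a set $T$ of $L$-formulas. A set $\Delta$ of $L$-formulas is \emph{critical for $T$} if it is maximal among the sets of $L$-formulas that do not derive all of $T$.
\end{df}

Such a $\Delta$ contains every $L$-formula that it derives. By maximality and (C1),
\[(\ast)\qquad\text{if $\chi$ is an $L$-formula outside $\Delta$ and $\phi\in T$, then $\chi\to\phi\in\Delta$.}\]
By Zorn's Lemma, a set $\Gamma$ with $\Gamma\nvdash\phi$ extends to a set that is critical for $\{\phi\}$. The corresponding statement for infinite $T$ is where depth enters.

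The obstruction in the next lemma, a theory with no immediate predecessor above a small subtheory, is of a familiar kind (cf.\ \cite{CZ95}). We claim no novelty for the case of intuitionistic logic itself.

\begin{lem}\label{Infinite}
Assume AC. If the calculus does not have finite depth, then some set of $\aleph_1$ formulas has no equivalent independent set.
\begin{proof}
Let $D=\{(p_i\to p_{i+1})\to p_i\mid i<\omega\}$. We first check that $D\nvdash p_0$. For every $k$,
\[\vdash(\pi_{k+1}\to\pi_k)\to\pi_{k+1}.\]
To see this, assume $\pi_{k+1}\to\pi_k$ and $(p_{k+1}\to\pi_k)\to p_{k+1}$. Since $p_{k+1}\vdash\pi_{k+1}$, the first assumption gives $p_{k+1}\to\pi_k$, and then the second gives $p_{k+1}$. Now if the members of $D$ with $i<n$ derived $p_0$, substituting $\pi_{n-i}$ for $p_i$, $i\le n$, would give $\vdash\pi_n$.

Let
\[T=D\cup\{r_\alpha\to p_i\mid\alpha<\omega_1,\ i<\omega\},\]
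and suppose that $T'$ is independent and equivalent to $T$. Choose a countable $A\subseteq T'$ with $A\vdash D$.

We claim that $A\ne T'$. The set $A$ follows from a countable part of $T$, in which some $r_\beta$ does not occur. If $A=T'$, then for some $m$ the formula $r_\beta\to p_0$ follows from $D$ and finitely many $r_\alpha\to p_i$ with $\alpha\neq\beta$ and $i\le m$. Substituting $\top$ for $r_\beta$ and $p_0\wedge\dots\wedge p_m$ for the other $r_\alpha$ gives $D\vdash p_0$, a contradiction.

Pick $\phi\in T'\setminus A$. In the vocabulary of $T\cup T'$, extend $T'\setminus\{\phi\}$ to a set $\Delta$ that is critical for $\{\phi\}$. Every proper extension of $\Delta$ derives $T'$, so $\Delta$ is critical for $T$ as well. Since $D\subseteq\Delta$, some $r_\alpha\to p_i$ is not in $\Delta$. Then $p_i\notin\Delta$. Also $r_\alpha\in\Delta$, for otherwise $(\ast)$ would put $r_\alpha\to(r_\alpha\to p_i)$, and hence $r_\alpha\to p_i$, in $\Delta$. By $(\ast)$ again, $p_i\to(r_\alpha\to p_{i+1})\in\Delta$. So $p_i\to p_{i+1}\in\Delta$, and $D$ gives $p_i\in\Delta$, a contradiction.
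\end{proof}
\end{lem}

\begin{lem}\label{Finite}
Assume AC, and let the calculus have finite depth. If $\Gamma$ and $T$ are sets of $L$-formulas and $\Gamma\nvdash T$, then $\Gamma$ extends to a set that is critical for $T$.
\begin{proof}
Let $\vdash\pi_n$, and suppose that there is no such extension. Then every extension of $\Gamma$ that does not derive $T$ has a proper extension with the same property. Applying Zorn's Lemma $n+1$ times, we obtain $c_n,\dots,c_0\in T$ and
\[\Gamma\subseteq\Delta_n\subsetneq\Delta_{n-1}\subsetneq\dots\subsetneq\Delta_0,\]
with $\Delta_i$ critical for $\{c_i\}$. Let $\sigma_i$ result from $\pi_i$ by putting $c_j$ for each $p_j$.

We show by induction that $\sigma_i\notin\Delta_i$. This is clear for $\sigma_0=c_0$. Assume it for some $i<n$. As $\Delta_i$ properly extends $\Delta_{i+1}$, it contains $c_{i+1}$. Hence $c_{i+1}\to\sigma_i$ is not in $\Delta_i$, and so not in $\Delta_{i+1}$. By $(\ast)$,
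\[(c_{i+1}\to\sigma_i)\to c_{i+1}\in\Delta_{i+1}.\]
Since $c_{i+1}\notin\Delta_{i+1}$, we get $\sigma_{i+1}\notin\Delta_{i+1}$. Finally $\sigma_n\notin\Delta_n$, although $\vdash\sigma_n$ by (C2).
\end{proof}
\end{lem}

The following lemma does the work that interpolation does in \cite{R65}. It holds in every calculus.

\begin{lem}\label{Family}
Assume AC. Let $T$ be a set of $L$-formulas that contains every $L$-formula it derives, and that is not equivalent to a finite set of $L$-formulas. Then there are an infinite cardinal $\kappa$, formulas $\phi_i\in T$ and sets $\Gamma_i\subseteq T$, $i<\kappa$, such that
\begin{itemize}
\item $\{\phi_i\mid i<\kappa\}\vdash T$,
\item $\Gamma_i\nvdash T$ for every $i$, and
\item each $\phi\in T$ is derivable from $\Gamma_i$ for all but finitely many $i$.
\end{itemize}
\begin{proof}
For finite $P\subseteq L$, let $T_P=\{\psi\in T\mid S(\psi)\cap P=\emptyset\}$. Call $P$ \emph{essential} if $T_P\nvdash T$. Essential sets are non-empty. Let $\mathcal E$ be a maximal family of pairwise disjoint essential sets, and put
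\[S=\bigcup\mathcal E,\qquad T^*=\{\psi\in T\mid S(\psi)\subseteq S\}.\]

We claim that $T^*\vdash T$. Let $\phi\in T$ and $P=S(\phi)\setminus S$. By maximality, $P$ is not essential. Since $T_P$ is closed under finite conjunctions, there is a $\psi\in T_P$ with $\psi\vdash\phi$. The set $Q=S(\psi)\setminus S$ is disjoint from $S(\phi)$. It is not essential either, so there is a $\chi\in T_Q$ with $\chi\vdash\psi$. By (C3),
\[\chi\vdash\psi^Q\qquad\text{and}\qquad\psi^Q\vdash\phi.\]
Thus $\psi^Q\in T^*$, which proves the claim.

If $\mathcal E$ is infinite, let $\kappa=|\mathcal E|=|S|$. Let the $\phi_i$ enumerate $T^*$, with repetitions if necessary. Write $\mathcal E=\{P_i\mid i<\kappa\}$ without repetitions and put $\Gamma_i=T_{P_i}$. The last requirement holds because $S(\phi)$ meets only finitely many $P_i$.

If $\mathcal E$ is finite, then $T^*$ is countable. Let $\kappa=\omega$, let the $\phi_i$ enumerate $T^*$, and put $\Gamma_i=\{\phi_0,\dots,\phi_i\}$.
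\end{proof}
\end{lem}

We can now prove the first of our two theorems.

\begin{thrm}\label{Main}
For every calculus, the following are equivalent in ZF:
\begin{itemize}
\item[(1)] Each set of formulas has an equivalent independent set.
\item[(2)] Each set of formulas has an equivalent independent set in its own vocabulary.
\item[(3)] AC holds and the calculus has finite depth.
\end{itemize}
In particular, for derivability in classical propositional or first-order logic, (1) is equivalent to AC.
\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Lemmas \ref{Choice} and \ref{Infinite}.

Assume (3), and let $T$ have vocabulary $L$. We may suppose that $T$ contains every $L$-formula it derives. If $T$ is equivalent to a finite set of $L$-formulas, take their conjunction, or the empty set if the conjunction is a theorem.

Otherwise take $\kappa$, $\phi_i$ and $\Gamma_i$ from Lemma \ref{Family}. By Lemma \ref{Finite}, extend each $\Gamma_i$ to a set $\Delta_i$ that is critical for $T$. Each member of $T$ lies in $\Delta_i$ for all but finitely many $i$, and each $\Delta_i$ omits a member of $T$. So no set is repeated infinitely often among the $\Delta_i$. After removing repetitions and renumbering, the $\Delta_i$, $i<\kappa$, are distinct. By maximality, none is contained in another.

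For each $i$ there is a $c_i\in T$ such that
\[c_i\in\Delta_j\iff j\neq i.\]
Indeed, take $\phi\in T\setminus\Delta_i$. For each of the finitely many $j\ne i$ with $\phi\notin\Delta_j$, pick a formula in $\Delta_i\setminus\Delta_j$. Let $d$ be the conjunction of these formulas, the empty conjunction being $\top$, and let $c_i=d\to\phi$. Since $d\in\Delta_i$, we have $c_i\notin\Delta_i$. For $j\neq i$, either $\phi\in\Delta_j$, or $d\notin\Delta_j$ and $(\ast)$ applies. In both cases $c_i\in\Delta_j$.

As in \cite{R65}, we attach one further formula to each $c_i$. Let
\[\psi_i=c_i\wedge\Big(\bigwedge\{c_j\mid\phi_i\notin\Delta_j\}\to\phi_i\Big).\]
The $\psi_i$ belong to $T$. Together they derive all the $c_j$, then all the $\phi_i$, and so $T$. The second conjunct of $\psi_i$ lies in every $\Delta_j$: either $\phi_i\in\Delta_j$, or the antecedent is outside $\Delta_j$ and $(\ast)$ applies. Hence $\psi_i\in\Delta_j$ exactly when $i\neq j$, and $\{\psi_i\mid i<\kappa\}$ is independent.
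\end{proof}
\end{thrm}

From now on the logic is classical first-order logic. Equivalence and independence can also be defined by models, as they are in the translation of \cite{R65}. Call a structure a \emph{witness} for $\phi\in T'$ if it satisfies $\neg\phi$ and $T'\setminus\{\phi\}$, and consider
\[(\mathrm R_{\models})\qquad
\begin{minipage}{0.76\textwidth}
Each set $T$ of formulas has the same models as some set $T'$, in the vocabulary of $T$, all of whose members have witnesses.
\end{minipage}\]
Theorem \ref{Main} does not apply directly. Compactness may fail in ZF, and then the analogues of the sets $N(\psi)$ need not be finite. We shall show that $(\mathrm R_{\models})$ itself implies compactness.

We use the following standard theorems of ZF (see \cite[\S2.3 and Theorem 8.2]{Jech} and \cite[\S4.8]{Herrlich}). Cubes $2^X$ carry the product topology.
\begin{itemize}
\item $2^X$ is compact if $X$ is well-orderable, and the product of two compact spaces is compact.
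\item Choice for well-ordered families of non-empty sets implies Dependent Choice (Jensen). Dependent Choice implies that countable products of compact spaces are compact.
\item If $2^X$ is compact for every $X$, then the Prime Ideal Theorem holds, and $\models$ agrees with $\vdash$ in every vocabulary.
\end{itemize}

Assume $(\mathrm R_{\models})$, and let $T_0$ and $\Phi$ be sets of formulas in a vocabulary $L_0$. Let $H$ be the set of complete theories of $L_0$-structures, and let $\kappa$ be an ordinal onto which no subset of $H\times\omega$ can be mapped. Take new letters $r_\alpha$, $\alpha<\kappa$, and let
\[T=T_0\cup\{r_\alpha\to\phi\mid\alpha<\kappa,\ \phi\in\Phi\}.\]
We write structures for the larger vocabulary as pairs $(\M,u)$, with $\M$ an $L_0$-structure and $u\in2^\kappa$.

Let $T'$ be given by $(\mathrm R_{\models})$. Let $A$ be the set of members of $T'$ that have a witness $(\M,u)$ with $\M\nvDash T_0$, and let $B=T'\setminus A$. No witness is a model of $T$. So $B=\bigcup_{\alpha<\kappa}B_\alpha$, where $B_\alpha$ is the set of members of $B$ that have a witness $(\M,u)$ with
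\[\M\models T_0,\qquad\M\nvDash\Phi,\qquad u(\alpha)=1.\]

\begin{lem}\label{Reduction}
If $B$ is well-orderable, then there is a well-orderable set $\Psi$ of $L_0$-formulas such that $T_0\cup\Psi$ and $T_0\cup\Phi$ have the same models.
\begin{proof}
Let $\M\nvDash T_0$. For $\phi\in T'$, the set $\{u\mid(\M,u)\nvDash\phi\}$ is open in $2^\kappa$ and depends only on the complete theory of $\M$. These sets cover $2^\kappa$, so finitely many of them do. Any $\phi$ that has a witness $(\M',u)$ with $\M'\equiv\M$ must be among those finitely many. Hence $A$ is a union of finite sets indexed by a subset of $H$. By the choice of $\kappa$, some $r_\beta$ does not occur in $A$.

Let $e\in2^\kappa$ have the value $1$ at $\beta$ only. Obtain $\Psi$ from $B$ by putting $\top$ for $r_\beta$ and $\neg\top$ for the other $r_\alpha$. Thus $\M\models\Psi$ iff $(\M,e)\models B$.

Let $\M\models T_0$. Then $(\M,0)\models T$, so $(\M,0)\models A$, and so $(\M,e)\models A$. Therefore
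\[\M\models\Psi\iff(\M,e)\models T'\iff(\M,e)\models T\iff\M\models\Phi.\qedhere\]
\end{proof}
\end{lem}

\begin{lem}\label{WO}
$(\mathrm R_{\models})$ implies that every well-ordered family of non-empty sets has a choice function.
\begin{proof}
Let $X_i$, $i<\lambda$, be non-empty sets, which we may take to be disjoint. Use the construction above with a letter $p_x$ for each $x\in\bigcup_iX_i$, and with
\[T_0=\{p_x\leftrightarrow p_y\mid x,y\in X_i,\ i<\lambda\},\qquad\Phi=\Big\{p_x\Bigm|x\in\bigcup_iX_i\Big\}.\]
Add to $T_0$ the formula saying that there is exactly one element. The pairs $(\M,u)$ with $\M\models T_0$ then correspond, up to isomorphism, to the points of $2^\lambda\times2^\kappa$.

For $\phi\in B$, let $C_\phi$ be the set of points at which $\phi$ fails. It is determined by finitely many coordinates, and the family of all such sets is well-orderable. The map $\phi\mapsto C_\phi$ is injective, because a witness for $\phi$ gives a point that lies in $C_\phi$ and in no other $C_{\phi'}$. So $B$ is well-orderable.

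Take $\Psi$ from Lemma \ref{Reduction} and well-order it. For each $i$, some $p_x$ with $x\in X_i$ occurs in $\Psi$. Otherwise, making just these letters false would give a model of $T_0\cup\Psi$ that is not a model of $\Phi$. Choose the leftmost such letter in the first formula of $\Psi$ that contains one.
\end{proof}
\end{lem}

Next we use a failure of compactness to build a theory $T_0$ that omits certain truth assignments. For a set $X$, let
\[I=\{Y\subseteq X\mid 2^Y\text{ is compact}\}.\]
If $\M$ interprets letters $p_x$, $x\in X$, write $Y(\M)=\{x\mid\M\models p_x\}$.

\begin{lem}\label{Theory}
For every set $X$ there is a theory $T_0$, in a vocabulary $L_0$ containing the letters $p_x$, $x\in X$, with the following properties.
\begin{itemize}
\item[(i)] The sets $Y(\M)$, for $\M\models T_0$, are exactly the members of $I\cup\{X\}$.
\item[(ii)] There is a function assigning to each $L_0$-formula $\psi$ a finite set $E(\psi)\subseteq X$, such that the truth of $\psi$ in a model $\M$ of $T_0$ depends only on $Y(\M)\cap E(\psi)$.
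\end{itemize}
\begin{proof}
Let $\Sigma$ be a finitely satisfiable set of propositional formulas with variables from $X$. For finite $E\subseteq X$, let $\Sigma(E)$ be the set of $e\in2^E$ such that $\Sigma$ stays finitely satisfiable when the literals describing $e$ are added. If $E\subseteq E'$ are finite, restriction maps $\Sigma(E')$ onto $\Sigma(E)$. Call $v\in2^Y$ \emph{$\Sigma$-admissible} if $v{\restriction}E\in\Sigma(E)$ for all finite $E\subseteq Y$. Observe two things.
\begin{itemize}
\item A $\Sigma$-admissible $v\in 2^Y$ satisfies every member of $\Sigma$ whose variables are in $Y$.
\item If $Y\in I$ and $E\subseteq Y$ is finite, then by compactness each $e\in\Sigma(E)$ extends to a $\Sigma$-admissible $v\in2^Y$.
\end{itemize}

Let $s$ range over the pairs $(y,\Sigma)$ with $y\in X$ and $\Sigma$ as above. Besides the $p_x$, the vocabulary $L_0$ has unary predicates $Q_s$ and $Q_{s,x}$, $x\in X$. The axioms of $T_0$ say the following, infinitude being expressed by the usual scheme.
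\begin{enumerate}
\item The $Q_s$ are pairwise disjoint, and any finite union of them has infinite complement. Also $Q_{s,x}\subseteq Q_s$.
\item If $s=(y,\Sigma)$ and $p_y$ holds, then $Q_s$ is empty. If $p_x$ fails, then every $Q_{s,x}$ is empty.
\item Let $s=(y,\Sigma)$, let $E\subseteq X$ be finite and let $e\in2^E$. If $\neg p_y\wedge\bigwedge_{x\in E}p_x$ holds, then the set
\[\{a\in Q_s\mid\text{for all $x\in E$, }\ a\in Q_{s,x}\text{ iff }e(x)=1\}\]
is infinite in case $e\in\Sigma(E)$, and empty otherwise.
\end{enumerate}

To prove (i), let $\M\models T_0$ and suppose that $Y=Y(\M)$ is not in $I\cup\{X\}$. Take $y\in X\setminus Y$. As $2^Y$ is not compact, there is a finitely satisfiable but unsatisfiable $\Sigma$ with variables from $Y$. Let $s=(y,\Sigma)$. By axiom 3 with $E=\emptyset$, there is an $a\in Q_s$. For $x\in Y$, set $v(x)=1$ iff $a\in Q_{s,x}$. By axiom 3, $v$ is $\Sigma$-admissible. So $v$ satisfies $\Sigma$, a contradiction.

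Conversely, let $Y\in I\cup\{X\}$. Define $\M_Y$ on the disjoint union of $\omega$ and the set of triples $(s,v,n)$, where $s=(y,\Sigma)$, $y\notin Y$, $v\in2^Y$ is $\Sigma$-admissible and $n<\omega$. Make $p_x$ true iff $x\in Y$. Let $Q_s$ consist of the triples that begin with $s$. Put $(s,v,n)$ in $Q_{s,x}$ iff $x\in Y$ and $v(x)=1$. Axioms 1 and 2 are clear. Axiom 3 is vacuous if $Y=X$, and follows from the second observation if $Y\in I$.

To prove (ii), let $F$ be the finite set of $s$ such that $Q_s$ or some $Q_{s,x}$ occurs in $\psi$. Let $E=E(\psi)$ consist of the first coordinates of the members of $F$, together with all $x$ such that $p_x$ or some $Q_{s,x}$ occurs in $\psi$. The predicates $Q_s$ and $Q_{s,x}$, for $s\in F$ and $x\in E$, divide a model $\M$ of $T_0$ into finitely many cells. Put $Y=Y(\M)$.

The cell outside all these $Q_s$ is infinite. A cell inside $Q_s$, where $s=(y,\Sigma)$, is described by some $e\in2^E$. It is infinite if $y\notin Y$, $e$ vanishes off $Y$, and $e{\restriction}(E\cap Y)\in\Sigma(E\cap Y)$. Otherwise it is empty. So two models with the same $Y\cap E$ have the same empty cells and the same infinite cells, and they agree on the $p_x$, $x\in E$. They are therefore elementarily equivalent in this finite monadic vocabulary, which includes $S(\psi)$.
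\end{proof}
\end{lem}

\begin{lem}\label{Compact}
$(\mathrm R_{\models})$ implies that $2^X$ is compact for every set $X$.
\begin{proof}
Suppose that $X\notin I$. The family $I$ is closed under subsets and contains every well-orderable subset of $X$. By Lemma \ref{WO}, Dependent Choice holds, so $I$ is closed under countable unions.

Take $T_0$ from Lemma \ref{Theory}, let $\Phi=\{p_x\mid x\in X\}$, and form $T,T',B,B_\alpha$ as before. By (ii), for each $\phi\in T'$, its truth in a pair $(\M,u)$ with $\M\models T_0$ depends only on finitely many coordinates of the point $(Y(\M),u)\in2^X\times2^\kappa$.

We claim that every $B_\alpha$ is finite. If not, countable choice gives distinct $\phi_n\in B_\alpha$, $n<\omega$, and points $(Y_n,u_n)$ that come from witnesses for them, with $Y_n\in I$ and $u_n(\alpha)=1$. Since $\bigcup_nY_n\in I$, these points all lie in the compact space $2^{\bigcup_nY_n}\times2^\kappa$. Let $(Y,u)$ be a cluster point of the sequence. Then $Y\in I$, so $Y\ne X$, and $u(\alpha)=1$. Thus $(\M_Y,u)$ is not a model of $T$, and it falsifies some $\phi\in T'$. This $\phi$ also fails at $(Y_n,u_n)$ for infinitely many $n$. But the only member of $T'$ that fails at $(Y_n,u_n)$ is $\phi_n$. This proves the claim.

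By Lemma \ref{WO}, a well-ordered union of finite sets is well-orderable. So $B$ is well-orderable, and Lemma \ref{Reduction} provides a set $\Psi$. For the same reason $Y=\bigcup_{\psi\in\Psi}E(\psi)$ is well-orderable, and hence $Y\in I$. Now $\M_X\models\Phi$, so $\M_X\models\Psi$. By (ii), $\M_Y\models\Psi$, and so $\M_Y\models\Phi$. This means that $X=Y\in I$, a contradiction.
\end{proof}
\end{lem}

This brings us to the second theorem.

\begin{thrm}\label{Semantic}
In ZF, $(\mathrm R_{\models})$ is equivalent to AC.
\begin{proof}
Each of the two statements implies that $\models$ agrees with $\vdash$, the first one by Lemma \ref{Compact}. Given this, $(\mathrm R_{\models})$ is statement (2) of Theorem \ref{Main} for classical first-order logic.
\end{proof}
\end{thrm}

The proof uses letters and unary predicates together. The restriction of $(\mathrm R_{\models})$ to propositional logic still implies choice for well-ordered families, by the proof of Lemma \ref{WO}. We do not know whether it implies AC, nor whether the restriction to vocabularies without letters does.

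Finally, in contrast to Theorem \ref{Main}, the condition on the vocabulary in Theorem \ref{Semantic} cannot be dropped.

\begin{note}
If $T'$ may contain new symbols, then $(\mathrm R_{\models})$ does not imply AC, provided that ZF is consistent.
\begin{proof}
Blass \cite{Blass77} constructed a model of ZF in which every ultrafilter on every set is principal. AC fails there, and we work in this model. Let $T$ be given. If all its members are valid, take $T'=\emptyset$. Otherwise fix a $\chi\in T$ that fails in some structure.

Take an infinite $\gamma$ with $T\subseteq V_\gamma$, and let $J=V_{\gamma+\omega}$. Divide $J$ into the blocks $J_0=V_\gamma$ and $J_{n+1}=V_{\gamma+n+1}\setminus V_{\gamma+n}$. Let $\mathcal A$ be the algebra of subsets of $J$ that agree, outside finitely many blocks, with a union of blocks. An ultrafilter of $\mathcal A$ induces one on $\omega$, so it contains a block. Since $\mathcal A$ contains all subsets of that block, the ultrafilter contains a singleton.

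Take new letters $q_a$, $a\in\mathcal A$. The set $J$ is closed under pairs, and it contains all subsets of $\omega$ and of each $V_{\gamma+n}$. So it maps onto $\mathcal A\times\mathcal A$, and we can list the formulas
\[(q_{a\cap b}\leftrightarrow q_a\wedge q_b)\wedge(q_{J\setminus a}\leftrightarrow\neg q_a),\qquad a,b\in\mathcal A,\]
as $\sigma_j$, $j\in J$. Let $\tau_j=\sigma_j\wedge\neg q_{\{j\}}$. The $\tau_j$ have no common model, and the principal ultrafilter at $j$ satisfies $\tau_i$ exactly when $i\ne j$.

List $T$ as $\phi_j$, $j\in J$, and, borrowing a device from \cite{HS}, put
\[T'=\{(\tau_j\vee\chi)\wedge(\chi\to\phi_j)\mid j\in J\}.\]
A model of $T'$ falsifies some $\tau_j$, so it satisfies $\chi$ and then all of $T$. Clearly $T\models T'$. A model of $\neg\chi$, expanded by the principal ultrafilter at $j$, is a witness for the $j$-th member of $T'$.
\end{proof}
\end{note}

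\end{document}
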